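# Uniform Transience and Ends in Wired Spanning Forests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyons, Morris and Schramm proved that if the isoperimetric profile of a network grows fast enough, then a.s. every tree of its wired spanning forest has one end. We give a short proof by Wilson's method. The profile is used only to bound the effective resistance from a single vertex to infinity. The conclusion therefore holds in every uniformly transient network, and the transient quasi-transitive case follows at once.

## §1. Introduction

Take a large finite piece of an infinite network, identify all vertices outside it, and choose a spanning tree of the result with probability proportional to the product of its conductances. As the piece grows, these random trees converge in law to the **wired spanning forest**, $\mathsf{WSF}$. All of its trees are infinite. Such a tree has **one end** if any two infinite simple paths in it differ in only finitely many vertices.

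Pemantle (1991) found that the trees have one end in $\mathbb Z^3$ and $\mathbb Z^4$. Benjamini, Lyons, Peres and Schramm (2001), cited below as BLPS (2001), proved the same for all transient unimodular transitive networks. Lyons, Morris and Schramm (2008), cited below as LMS (2008), replaced symmetry by a summability condition on the isoperimetric profile. A textbook presentation of their result, under a slightly stronger hypothesis, is Theorem 10.43 of Lyons and Peres (2016). Hutchcroft (2018) gave a different argument, by random interlacements. It allows anchored isoperimetric inequalities, but it needs conductances bounded below and an extra integrability condition, so it does not recover the whole theorem.

We prove the theorem of LMS (2008) in full as Theorem 4.1. We deduce it from a more general statement, Theorem 3.1: every tree has one end a.s. whenever the effective resistances from the vertices to infinity are uniformly bounded. As far as we know, this criterion is new.

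The original proof examines the forest edge by edge. Edges found to be absent must be deleted from the network, and deletion can destroy transience. One therefore constructs a special exhaustion whose complements inherit the isoperimetric inequality. In each complement, one bounds the resistance from vertices and from large sets, and estimates the chance that a cluster is cut off. That proof also uses a second forest measure, negative association, and the conductance martingale of Morris (2003).

None of these steps is needed here. We examine only the paths that lead from chosen vertices to infinity. Such paths absorb the random walk, so examining them can only lower resistances. The one fact about spanning forests that we quote is Wilson's method, and the rest consists of first-moment estimates. Fix a vertex $o$. We show that its past is likely to be finite if there is a set $B$ that its tree is likely to meet and its past is unlikely to meet (Lemma 3.3). We then obtain such a set by minimizing over finitely many choices (Lemma 3.4).

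Several ingredients have precedents. Following an electrical quantity while the forest is revealed is the idea of Morris (2003) and LMS (2008). Lemma 3.2 is a local form of the computation by Wilson (1996) of the running time of his algorithm. Our use of $B$ is modelled on Hutchcroft's use of interlacements of low intensity. The decay of the Green function under uniform transience is known; see Keller, Lenz, Schmidt and Wojciechowski (2017). The level-set argument in Section 4 is a shortened, single-vertex version of the one in Section 6 of LMS (2008), which adapts He and Schramm (1995) and refines Thomassen (1992). We prove what we use from these sources.

## §2. Background and Notation

**Networks.**

Throughout, $G=(\mathsf V,\mathsf E)$ is an infinite, connected, locally finite graph with conductances $c:\mathsf E\to(0,\infty)$ and graph distance $d$. An oriented edge $e$ goes from $e^-$ to $e^+$. Put $\pi(x):=\sum_{e^-=x}c(e)$ and $\pi(K):=\sum_{x\in K}\pi(x)$. The edges joining $K$ to $\mathsf V\setminus K$ form the set $\partial K$, and $|\partial K|_c$ is their total conductance.

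**Random walks and Green functions.**

Under $\mathbf P_x$, the network random walk $\langle X_n\rangle$ starts at $x$ and chooses each edge with probability proportional to its conductance. Let $\tau_\Gamma:=\inf\{n\ge0 : X_n\in\Gamma\}$. For any $\Gamma\subseteq\mathsf V$, finite or infinite, define
$$
g_\Gamma(x,y):=\frac1{\pi(y)}\sum_{n\ge0}\mathbf P_x[X_n=y,\ n<\tau_\Gamma],\qquad g:=g_\emptyset .
$$
This function is symmetric by reversibility. It decreases as $\Gamma$ grows and vanishes when either argument lies in $\Gamma$. The number $g(x,x)$ is the effective resistance from $x$ to infinity. We call $G$ **uniformly transient** if $\sup_x g(x,x)<\infty$.

For the rest of this section, let $G$ be transient. If $\Gamma\subseteq\Gamma'$, the strong Markov property gives
$$
g_\Gamma(x,y)-g_{\Gamma'}(x,y)=\mathbf E_x\big[g_\Gamma(X_{\tau_{\Gamma'}},y);\ \tau_{\Gamma'}<\infty\big].\tag{2.1}
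$$

For a finite set $W$ and $b\in W$, put $m_W(b):=\pi(b)\,\mathbf P_b[X_n\notin W\text{ for all }n\ge1]$. Then $g_\Gamma(y,b)\,m_W(b)$ is the probability that the last visit to $W$ by the walk from $y$ takes place at $b$ and before time $\tau_\Gamma$. Hence
$$
\mathbf P_y[\tau_\Gamma=\infty]\ \le\ \sum_{b\in W}g_\Gamma(y,b)\,m_W(b)\ \le\ 1\qquad(y\in W).\tag{2.2}
$$

**Wilson's method.**

Suppose that a spanning forest is oriented so that exactly one edge leaves each vertex. The **future** of $x$, written $\operatorname{fut}(x)$, is the infinite oriented path starting at $x$. We use the same symbol for its vertex set, which includes $x$. The **past** of $x$ is $\operatorname{past}(x):=\{y : x\in\operatorname{fut}(y)\}$. Two futures coincide from their first common vertex onward, and two vertices lie in the same tree iff their futures meet.

If all pasts are finite, then every tree has one end. Indeed, a simple path that takes one step against the orientation must take all later steps against it, and so stays in the past of a single vertex. Thus every infinite simple path is a future, and any two in the same tree merge.

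For a random oriented forest and a finite set $S$, let $\operatorname{fut}(S):=\bigcup_{x\in S}\operatorname{fut}(x)$, and let $\mathcal F_S$ be the $\sigma$-field generated by the paths $\operatorname{fut}(x)$, $x\in S$. The following is Wilson's method rooted at infinity. See Theorem 5.1 of BLPS (2001) and the discussion of the oriented forest that follows it.

**Proposition 2.1.** *On a transient network, the wired spanning forest has a random orientation, with exactly one edge leaving each vertex, such that the following holds for every finite $S\subset\mathsf V$ and every $x\in\mathsf V$. Given $\mathcal F_S$, the future of $x$, stopped if and when it reaches $\operatorname{fut}(S)$, is distributed as the loop erasure of the random walk from $x$, stopped if and when it reaches $\operatorname{fut}(S)$.*

We write $\mathbf P$ and $\mathbf E$ without subscripts for this oriented forest. Loop erasure adds no vertices to a path and does not change the vertex where it stops.

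## §3. Resistance Criterion for One End

Our aim in this section is the following criterion.

**Theorem 3.1.** *In a uniformly transient network, $\mathsf{WSF}$-a.s. all trees have exactly one end.*

Fix such a network and put $R:=\sup_x g(x,x)$. Fix a vertex $o$, and let $T$ be the vertex set of its tree. We first compute how much the resistance from a vertex drops, on average, when one more future is made absorbing.

**Lemma 3.2.** *Let $S$ be finite and $\Gamma:=\operatorname{fut}(S)$. For all vertices $a$ and $x$,*
$$
\mathbf E\big[g_\Gamma(x,x)-g_{\Gamma\cup\operatorname{fut}(a)}(x,x)\ \big|\ \mathcal F_S\big]=g_\Gamma(a,x).
$$

*Proof.* Let $Z$ be the vertex where the futures of $a$ and $x$ merge, and put $Y:=g_\Gamma(Z,x)$. Here and below, a value at a nonexistent vertex is read as $0$.

The first vertex of $\operatorname{fut}(x)$ in $\Gamma\cup\operatorname{fut}(a)$ is either $Z$ or a vertex of $\Gamma$. In the latter case, $Z$ lies in $\Gamma$ or does not exist. So $Y$ is always the value of $g_\Gamma(\cdot,x)$ at that first vertex. Proposition 2.1 and (2.1) give
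$$
\mathbf E[Y\mid\mathcal F_{S\cup\{a\}}]=g_\Gamma(x,x)-g_{\Gamma\cup\operatorname{fut}(a)}(x,x).
$$
Revealing the two futures in the other order gives
$$
\mathbf E[Y\mid\mathcal F_{S\cup\{x\}}]=g_\Gamma(a,x)-g_{\Gamma\cup\operatorname{fut}(x)}(a,x)=g_\Gamma(a,x),
$$
because $x\in\operatorname{fut}(x)$. Now take the conditional expectation of both equations given $\mathcal F_S$. ∎

**Lemma 3.3.** *For every finite $B\subset\mathsf V$,*
$$
\mathbf P\big[\,|\operatorname{past}(o)|=\infty\big]\le\pi(o)\Big(\sum_{b\in B}g(o,b)+R\,\mathbf P[T\cap B=\emptyset]\Big).
$$

*Proof.* Fix $n\ge1$, and let $a_1,\dots,a_k$ be the vertices at distance $n$ from $o$. For $0\le i\le k$, put $\Gamma_i:=\operatorname{fut}(B\cup\{a_1,\dots,a_i\})$. Define
$$
u(x):=\sum_{i=1}^k\mathbf E\big[g_{\Gamma_{i-1}}(x,a_i)\ \big|\ \mathcal F_B\big].
$$
By Lemma 3.2, this sum telescopes:
$$
u(x)=\mathbf E\big[g_{\Gamma_0}(x,x)-g_{\Gamma_k}(x,x)\ \big|\ \mathcal F_B\big]\le R .
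$$
The walk from $o$ cannot visit $a_i$ before time $n$, and $\Gamma_0\subseteq\Gamma_{i-1}$. The Markov property at time $n$ therefore gives
$$
g_{\Gamma_{i-1}}(o,a_i)\le\sum_x\mathbf P_o[X_n=x,\ \tau_{\Gamma_0}>n]\;g_{\Gamma_{i-1}}(x,a_i).
$$
Summing over $i$ and conditioning on $\mathcal F_B$, we obtain
$$
u(o)\le R\,\mathbf P_o[\tau_{\Gamma_0}>n].\tag{3.1}
$$

The probability that a walk visits $o$ is at most its expected number of visits to $o$. Thus, by Proposition 2.1,
$$
\mathbf P[o\in\operatorname{fut}(b)]\le\pi(o)\,g(b,o)
\qquad\text{and}\qquad
\mathbf P[o\in\Gamma_i\setminus\Gamma_{i-1}]\le\pi(o)\,\mathbf E\big[g_{\Gamma_{i-1}}(a_i,o)\big].
$$
The past of $o$ is connected, so if it is infinite, then it contains some $a_i$, whence $o\in\Gamma_k$. It follows that
$$
\mathbf P\big[\,|\operatorname{past}(o)|=\infty\big]\le\pi(o)\Big(\sum_{b\in B}g(o,b)+\mathbf E[u(o)]\Big).
$$
Insert (3.1) and let $n\to\infty$. This proves the lemma, since Proposition 2.1 gives
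$$
\mathbf E\big[\mathbf P_o[\tau_{\Gamma_0}=\infty]\big]=\mathbf P[\operatorname{fut}(o)\cap\Gamma_0=\emptyset]=\mathbf P[T\cap B=\emptyset].\qquad∎
$$

It remains to make both terms in this bound small at once.

**Lemma 3.4.** *For every $\epsilon>0$, there is a finite $B\subset\mathsf V$ such that*
$$
\sum_{b\in B}g(o,b)\le\epsilon\qquad\text{and}\qquad\mathbf P[T\cap B=\emptyset]\le3\epsilon .
$$

*Proof.* Fix an integer $N\ge2R/\epsilon^3$. Call a set $K$ **sparse** if $|K|=N$ and $g(x,y)\le R/N$ for all distinct $x,y\in K$.

The expected number of visits to $x$ that the walk from $x$ makes from time $\tau_{\{y\}}$ onward is $\pi(x)\,g(x,y)^2/g(y,y)$. Therefore
$$
\pi(x)\,g(x,y)^2\le R\sum_{n\ge d(x,y)}\mathbf P_x[X_n=x],
$$
which tends to $0$ as $d(x,y)\to\infty$ with $x$ fixed. Choosing vertices one at a time, we see that every infinite set has a sparse subset. In particular, $\gamma:=\operatorname{fut}(o)$ has one. We may thus fix a finite set $W\ni o$ so large that $\gamma\cap W$ has a sparse subset with probability at least $1-\epsilon$.

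Choose $B\subseteq W$ to minimize
$$
\sum_{b\in B}g(o,b)+\epsilon\,\mathbf P[T\cap B=\emptyset],
$$
and let $\mathcal A$ be the event $T\cap B=\emptyset$. Comparison of $B$ with $\emptyset$ gives $\sum_{b\in B}g(o,b)\le\epsilon$. Comparison with $B\cup\{b\}$ gives $\epsilon\,\mathbf P[\mathcal A,\ b\in T]\le g(o,b)$ for $b\in W\setminus B$, and this inequality is trivial for $b\in B$. Multiply it by $m_W(b)$ and sum over $b\in W$. By (2.2), the mass $M:=\sum_{b\in T\cap W}m_W(b)$ satisfies
$$
\mathbf E[M;\mathcal A]\le1/\epsilon.\tag{3.2}
$$

Put $\Gamma:=\operatorname{fut}(B)$ and $q(y):=\mathbf P_y[\tau_\Gamma=\infty]$. Let $\mathcal D\in\mathcal F_{B\cup\{o\}}$ be the event that $\gamma\cap W$ has a sparse subset and $q\ge\epsilon$ everywhere on $\gamma$. Since $q$ vanishes on $\Gamma$, we have $\mathcal D\subseteq\mathcal A$. By the strong Markov property, the probability that the walk from $o$ visits $\{q<\epsilon\}$ and never hits $\Gamma$ is at most $\epsilon$. Proposition 2.1 and the choice of $W$ therefore give
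$$
\mathbf P[\mathcal A\setminus\mathcal D]\le2\epsilon.\tag{3.3}
$$

On $\mathcal D$, let $K\subseteq\gamma\cap W$ be sparse. Then $\sum_{y\in K}g_\Gamma(x,y)\le2R$ for all $x\in K$. For any vertex $b$, the strong Markov property at $\tau_K$ and Proposition 2.1 yield
$$
\sum_{y\in K}g_\Gamma(b,y)\le2R\,\mathbf P_b[\tau_K<\tau_\Gamma]\le2R\,\mathbf P_b[\tau_\gamma<\tau_\Gamma]\le2R\,\mathbf P\big[b\in T\ \big|\ \mathcal F_{B\cup\{o\}}\big].
$$
Again multiply by $m_W(b)$ and sum over $b\in W$. The symmetry of $g_\Gamma$ and the lower bound in (2.2) show that on $\mathcal D$,
$$
\mathbf E\big[M\ \big|\ \mathcal F_{B\cup\{o\}}\big]\ge\frac1{2R}\sum_{y\in K}q(y)\ge\frac{N\epsilon}{2R}\ge\frac1{\epsilon^2}.
$$
Hence $\mathbf P[\mathcal D]\le\epsilon$ by (3.2), and $\mathbf P[\mathcal A]\le3\epsilon$ by (3.3). ∎

*Proof of Theorem 3.1.* By Lemmas 3.3 and 3.4, the past of $o$ is infinite with probability at most $\pi(o)(1+3R)\,\epsilon$ for every $\epsilon>0$. As $o$ is arbitrary and $\mathsf V$ is countable, a.s. all pasts are finite. So every tree has one end. ∎

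## §4. Isoperimetric Criterion for One End

The **isoperimetric profile** of $G$ is
$$
\kappa(t):=\inf\big\{|\partial K|_c : K\subset\mathsf V\text{ is finite and connected},\ \pi(K)\ge t\big\}\qquad(t>0).
$$
We can now prove Theorem 7.1 of LMS (2008), the main result of that paper.

**Theorem 4.1.** *Let $G$ be an infinite, connected, locally finite network. Define $s_0:=\inf_{t>0}\kappa(t)$ and $s_{k+1}:=s_k+\kappa(s_k)/2$ for $k\ge0$. If $s_0>0$ and*
$$
\sum_{k\ge0}\frac1{\kappa(s_k)}<\infty,
$$
*then $\mathsf{WSF}$-a.s. all trees have exactly one end.*

*Proof.* By Theorem 3.1, it suffices to show that $g(x,x)\le\sum_{k\ge0}2/\kappa(s_k)$ for every $x$. Note first that
$$
\pi(x)\ge|\partial\{x\}|_c\ge\kappa(\pi(x))\ge s_0 .
$$
In particular, there are finite connected sets $K$ with $\pi(K)$ arbitrarily large, so $\kappa$ is finite.

Fix $x$ and a finite set $W\ni x$, and put $f:=g_{\mathsf V\setminus W}(\cdot,x)$. This function is finite and vanishes off $W$. Conditioning on the first step shows that $\sum_{e^-=y}c(e)\big(f(y)-f(e^+)\big)=\mathbf 1_{\{y=x\}}$ for $y\in W$. Summing over $y\in K$, we get
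$$
\sum_{e\in\partial K}c(e)\big(f(e^-)-f(e^+)\big)=\mathbf 1_{\{x\in K\}}\qquad(K\subseteq W),\tag{4.1}
$$
where the edges are oriented out of $K$.

For $0<t\le f(x)$, let $K(t):=\{f\ge t\}\subseteq W$. Each component of $K(t)$ has nonempty boundary, and $f$ drops strictly along every edge of that boundary. By (4.1), each component contains $x$. So $K(t)$ is connected.

Put $t_0:=f(x)$ and $t_{k+1}:=t_k-2/\kappa(s_k)$. We claim that $\pi(K(t_k))\ge s_k$ as long as $t_k>0$. For $k=0$, this follows from $\pi(x)\ge s_0$. Suppose that it holds for $k$ and that $t_{k+1}>0$. Then $|\partial K(t_k)|_c\ge\kappa(s_k)$. By (4.1), the edges of $\partial K(t_k)$ along which $f$ drops by more than $2/\kappa(s_k)$ have total conductance at most $\kappa(s_k)/2$. The other edges of $\partial K(t_k)$ thus have total conductance at least $\kappa(s_k)/2$, and they end in $K(t_{k+1})\setminus K(t_k)$. Hence
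$$
\pi(K(t_{k+1}))\ge s_k+\kappa(s_k)/2=s_{k+1},
$$
which proves the claim.

Since $s_k\ge ks_0/2$ and $\pi(W)<\infty$, we must have $t_k\le0$ for some $k$. Therefore $f(x)\le\sum_{k\ge0}2/\kappa(s_k)$. Let $W$ increase to $\mathsf V$ and apply monotone convergence. ∎

We turn to the scope of these criteria. The next result is Theorem 7.4 of LMS (2008). Its first case was obtained there from an isoperimetric inequality for transitive graphs and the theorems of Gromov and Trofimov on polynomial growth. Theorem 3.1 gives it directly.

**Corollary 4.2.** *All trees have one end $\mathsf{WSF}$-a.s. in each of the following cases:*

*(i) $G$ is transient and quasi-transitive, that is, the network automorphisms have finitely many orbits on $\mathsf V$;*

*(ii) $\inf_x\pi(x)>0$ and $G$ is non-amenable, that is, $\kappa(t)\ge\delta t$ for some $\delta>0$ and all $t>0$.*

*Proof.* In case (i), $g(x,x)$ takes finitely many values, all finite, so Theorem 3.1 applies. In case (ii), we have $s_0\ge\delta\inf_x\pi(x)>0$ and $\kappa(s_k)\ge\delta s_k\ge\delta(1+\delta/2)^ks_0$, so Theorem 4.1 applies. ∎

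Theorem 3.1 is strictly more general than Theorem 4.1. By Rayleigh's monotonicity principle, it covers $\mathbb Z^3$ with arbitrary conductances $c\ge1$. Suppose that $c=1$ except on a sequence of disjoint edges $e_n$, where $c(e_n)=n$. Taking $K$ to be the two endpoints of $e_n$ shows that $\kappa\le10$ everywhere, so the series in Theorem 4.1 diverges.

Transience alone is not enough. If a copy of $\mathbb N$ is attached to $\mathbb Z^3$ at one vertex, then the tree containing that copy has two ends. It also matters that uniform transience is defined by resistances. Cao, Li and Yu (2026, Lemma 2.2 and Remark 3.7) construct a network, with $\inf_x\pi(x)=0$, in which the escape probabilities are bounded below and yet a.s. every tree has infinitely many ends.

LMS (2008) also prove a separate, polynomial tail bound for the diameter of the past in $\mathbb Z^d$. We have not pursued rates here, and we close with a question about them.

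**Question 4.3.** In a uniformly transient graph with bounded degrees and unit conductances, is the probability that the past of $o$ reaches distance $n$ always $O(n^{-\alpha})$ for some $\alpha>0$?
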